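# A Tight Lower Bound for Black-Box Certification with a Single Prover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two efficient provers can convince a fast verifier that a long resolution refutation is correct. It is open whether one efficient prover can do so without cryptography. The question is open even for the run of a deterministic machine with time $T$ and space $S$, where the best known verifier needs time $\mathrm{poly}(S)\cdot 2^{O(\sqrt{\log T})}$. We answer both questions negatively for *linear protocols*, which access the computation as a black box through evaluations and linear sums, as the sumcheck protocol does. Certifying a deterministic run costs $2^{\Omega(\sqrt{\log T})}$, so the best known protocol is optimal in this model, and the model admits no doubly efficient version of IP = PSPACE. Certifying a refutation of length $T$ whose premises are checked by the black box costs $T^{\Omega(1)}$. Both bounds are unconditional and hold for any number of rounds.

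## 1 Introduction

A SAT-solver that reports unsatisfiability has two kinds of evidence to offer: its own run, and a refutation of the formula. Either may be exponentially longer than the formula. An interactive proof spares the verifier from reading them [16, 20], but the classical provers work by brute force, even on formulas that the solver finds easy.

Czerner, Esparza, Krasotin and Krauss [10] asked for provers that are competitive with the solver, and constructed one for the Davis-Putnam procedure. Czerner, Krauss, Pietsch and Esparza [11] recently handled arbitrary resolution refutations by adding a second prover. Their verifier has to trust that the two provers do not communicate.

The same difficulty is a central problem in complexity theory. Since the work of Reingold, Rothblum and Rothblum [17], one would like a *doubly efficient* IP = PSPACE: for every deterministic computation with time $T$ and space $S$, a protocol with prover time $\mathrm{poly}(T)$ and verifier time $\mathrm{poly}(S)$. This would certify every solver that runs in polynomial space.

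This paper asks whether the sumcheck method can reach either goal with one prover. We show that it cannot as long as it treats the computation as a black box, and for deterministic runs we determine where it stops.

**Related Work.** Efficient provers are known for circuits of small depth [12]. For small space, the protocol of [17] was improved by Berger, Goyal, Hong and Kalai [6], and then by Chen, Hong, Kalai and Xi [8]. The latter achieve prover time $\mathrm{poly}(T)$ and verifier time $\mathrm{poly}(S,2^{\sqrt{\log T}})$. For polynomial space this gives a polynomial verifier up to $T=n^{O(\log n)}$, and they propose their construction as a route to larger $T$.

Certifying a refutation is related to batch verification of NP statements. Efficient batch proofs exist when witnesses are unique [19]. Bitansky et al. [7] showed that batch proofs for all of NP would imply statistical witness indistinguishability. This is evidence against them, but not a lower bound.

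If soundness is required only against efficient provers, one prover suffices under cryptographic assumptions [15]. Recent examples cover LRAT proofs [14], bounded space [18], and computations with a low-degree oracle [9]. Impossibility results for ordinary random oracles [5] do not apply to sumcheck, because they deny the verifier a low-degree extension. Our model grants it, following the idea of algebrization [1, 3].

**Our Contribution.** We give the parties a table $f$ that describes the transition function of a machine, or a checker for premises. The verifier may query arbitrary linear functions of $f$, which include the values of its low-degree extension. The honest prover may read exponentially many entries, up to a fixed root of the number of configurations, and may also query linear functions. The *cost* counts communication, the verifier's randomness and the linear queries.

**Theorem 1 (informal).** *In a linear protocol with one prover,*

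* *(a) certifying $T$ steps of a deterministic computation costs $2^{\Omega(\sqrt{\log T})}$;*
* *(b) certifying a tree-like resolution refutation with $T$ premises over $\log T$ variables costs $T^{\Omega(1)}$.*

The protocol of [8] can be run in this model, so (a) is tight up to a factor $\mathrm{poly}(S)$ and the constant in the exponent. In particular, $n^{\Theta(\log n)}$ is the exact limit on the running times that linear protocols can certify at polynomial cost. With a second prover, both tasks cost only $\mathrm{poly}(S,\log T)$.

The proof constructs a cheating prover. It follows a false run that is stitched together from pieces of genuine runs. A transcript of length $c$ identifies only a few pieces, so the cheater can keep changing its mind about the others. It is in danger only from an equation that covers a stitch and involves few pieces.

Given a block of steps, the cheater can put stitches into all its sub-blocks, which defeats equations involving many sub-blocks. Alternatively, it can use one random sub-block, which defeats equations involving few. One of the two options halves a potential that measures the danger. So $O(\log c)$ subdivisions suffice, each into $\mathrm{poly}(c)$ parts, and there is room for them once $T\ge 2^{C\log^2 c}$ for a constant $C$.

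We make this precise in three steps:

* Section 3 defines the potential and uses it to locate the stitches.
* Sections 4.1 to 4.3 show that the equations needed in each round can be imposed on a false table without noticeably changing its distribution.
* Section 4.4 turns this into a cheating strategy.

The potential is a linear-algebraic relative of density-restoring partitions [13] and spread families [2]. The principle that a short transcript cannot determine many independent choices also underlies [7].

Some restriction on protocols is unavoidable at present, since an unrestricted lower bound would separate P from PSPACE. Our theorem leaves two possibilities open. It does not cover protocols that exploit the structure of a particular solver or explicit formula, as [10] does. Nor is it a full algebrization barrier, because a prover that combines very many values of the extension *nonlinearly* is charged for each of them.

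## 2 Preliminaries

### 2.1 Linear Protocols

Let $\mathbb F$ be a finite field with $q$ elements, and let $\Sigma=\mathbb F^S$. A *cell* is a pair $(i,u)\in[T]\times\Sigma$, and $i$ is its *layer*. A *table* $f$ assigns to each cell an entry $f_i(u)$, which lies in $\Sigma$ or in $\Sigma^2$ depending on the problem. Tables form a vector space over $\mathbb F$.

A *point query* returns one entry. A *linear query* returns $\lambda(f)$ for an arbitrary linear functional $\lambda$. A functional *touches* a cell if it has a nonzero coefficient on some coordinate of that cell.

**Definition 2.** In a *linear protocol*, a verifier and a prover receive an explicit input and exchange messages. The verifier then makes linear queries and decides. Its coins may be private. The honest prover may make point queries and linear queries at any time. Messages and linear queries follow a fixed schedule, and local computation is free.

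On true statements the honest prover must be accepted with probability at least $2/3$. On false statements every prover, even one that knows the whole table, must be accepted with probability at most $1/3$.

The *cost* is the number of field elements in the explicit input, the messages and the verifier's random tape, plus the number of linear queries of the verifier and the honest prover. The prover is *efficient* if it makes at most
$$Q:=\lfloor|\Sigma|^{1/20}\rfloor$$
point queries.

A public-coin verifier can always postpone its queries to the end, so their timing is no restriction for such verifiers. We study two problems.

> **ITERATE.** Entries lie in $\Sigma$. The explicit input is $(x,y)\in\Sigma^2$. The statement is $f_T(\cdots f_2(f_1(x))\cdots)=y$.

> **REFUTE.** Entries lie in $\Sigma^2$, and $T=2^n$. Let $C_1,\dots,C_T$ be the clauses containing each of $n$ variables exactly once. A string $u$ *justifies* $C_i$ if $f_i(u)=0$. The statement is that the conjunction of the justified clauses is unsatisfiable. The honest prover receives a resolution refutation, with an arbitrary justification for each premise.

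In REFUTE, the table plays the role of a checker for theory lemmas. The statement holds iff every $C_i$ has a justification, and then the complete binary tree is a refutation with $2T-1$ clauses.

### 2.2 What Linear Protocols Can Do

This subsection places the known upper bounds in the model. It is not used in the proofs.

Take $\mathbb F=\mathbb F_2$. Let $\tilde f$ be the multilinear extension of one output bit of $f$, as a function of the bits of the cell, over $\mathbb F_{2^\kappa}$. A linear combination of *any number* of values of $\tilde f$ costs $\kappa$ linear queries.

Consider a claim about a weighted sum of this bit over cells $x_a$, for $a\in\{0,1\}^t$. Apply sumcheck [16] to
$$\sum_a\tilde\alpha(a)\,\tilde f(\tilde x(a)),$$
where $\tilde\alpha$ and $\tilde x$ extend the weights and the cells. The summand has degree $O(S+\log T)$ in each variable, and every coefficient sent by the prover is a linear combination of values of $\tilde f$. The verifier finishes with one value of $\tilde f$ and one claim about $\tilde x$. So at cost $\mathrm{poly}(S,\log T,t,\kappa)$, a claim about the outputs of $2^t$ parallel steps reduces to a claim about their inputs. This has three consequences.

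* The protocol of [8] checks the machine only in its base case, which verifies many runs of constant length in parallel. Its other steps, checksums and proofs of proximity, handle only lists of configurations. With the reduction above as the base case, it solves ITERATE with $T$ point queries at cost $\mathrm{poly}(S)\cdot2^{O(\sqrt{\log T})}$.
* If the prover may read the whole table, then [12] applied to repeated composition solves ITERATE at cost $\mathrm{poly}(S,\log T)$.
* If a second prover supplies the values of $\tilde x$, checked by a low-degree test as in [4, 11], both problems have efficient provers and cost $\mathrm{poly}(S,\log T)$.

A lower bound must therefore use both that the prover is efficient and that it is alone.

### 2.3 Normal Form and Parameters

**Lemma 3.** *A protocol of cost at most $c$ can be put in the following form.*

1. *There are $c$ rounds. Let $\tau_0$ be the explicit input. In round $j$ the verifier sends $r_j\in\mathbb F$, drawn from a distribution that depends only on $\tau_{j-1}$. The honest prover makes exactly one linear query $\lambda_j$, besides its point queries, and sends $m_j\in\mathbb F$. Put $\tau_j=(\tau_{j-1},r_j,m_j)$.*
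2. *The transcript $\tau_c$ determines a verdict and a list of final equations $\lambda(f)=v$. The verifier accepts iff the verdict is positive and these equations hold.*
3. *With the honest prover, each final equation consists of one of its linear queries and the answer it received.*

*Proof.* The verifier does not see the table during the interaction. So it can draw each symbol it sends from the conditional distribution given the transcript. At the end it draws its random tape in the same way and announces it. The prover then performs the verifier's queries and reports the answers, which give the verdict and the final equations. Use one round per symbol or query, and fill the unused slots with dummies. ∎

A transcript has at most $3c$ symbols. We may assume that the honest prover obeys this form and the bound $Q$ whatever answers it receives.

Fix a protocol in normal form with an efficient prover. Until Section 4.4 we assume $c_0\le c\le T\le Q$, for a sufficiently large absolute constant $c_0$. Set
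$$M=Q^8,\quad w=Q^6,\quad N=q^{3c^2},\quad \Delta=4c^2,\quad\theta=c^5,\quad k=160c\theta,\quad L=4kc\theta=640c^{12}.$$
Since $q^{S/20}<Q+1$, we have $2S\le Q$, $\ln q\le Q$ and $2/Q\le q^{-1/40}$. Hence
$$(2/Q)^k\le q^{-4c\theta}.\tag{1}$$
We write $\approx$ for total variation distance $O(1/c^2)$, with an absolute implied constant.

## 3 From Honest Runs to Barriers

We first define a random run of the honest prover. We then measure how predictable its linear queries are, and use this measure to choose the layers in which to cheat.

### 3.1 The Experiment

A *path* is a sequence $W=(W_0,\dots,W_T)\in\Sigma^{T+1}$. Its cells are $(i,W_{i-1})$ for $i\in[T]$. For a table $b$, let $b[W]$ be the result of writing into each of these cells the value $W_i$ (for ITERATE) or $0$ (for REFUTE).

The table $b[W]$ gives a true statement. The *input of $W$* is $(W_0,W_T)$ for ITERATE, and the complete tree with justifications $W_0,\dots,W_{T-1}$ for REFUTE. Fix the honest prover's coins so that it is accepted with probability at least $2/3$ for uniform $b$ and $W$.

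We will reserve a set $G$ of cells for the cheater. A *filling* $g$ assigns entries to the cells in $G$. The table $f\langle g\rangle$ equals $g$ on $G$ and $f$ elsewhere. Restricting a functional $\lambda$ to $G$ gives a functional $\lambda|_G$ on fillings.

The *experiment* chooses, independently and uniformly, a table $b$, a filling $g^\circ$, and paths $W^1,\dots,W^M$. We call $W:=W^1$ the *true path* and the others *decoys*. It then runs the protocol on the input of $W$. Point queries are answered from $b[W]$, and linear queries from
$$f^\circ:=b[W]\langle g^\circ\rangle.$$
This run is independent of the decoys. Put
$$\mu_j=\lambda_j|_G,\qquad V_j=\mathrm{span}(\mu_1,\dots,\mu_j),\qquad V_0=0.$$
A *collision* occurs if two of the $M$ paths agree at some position. This has probability at most $M^2(T+1)/|\Sigma|\le2/Q^3$.

Let $\mathcal A$ be the union of the spaces $\mathrm{span}(\lambda_1,\dots,\lambda_c)$ over the inputs of all paths, all challenges, and all answers to queries of both kinds. It does not depend on $G$, and
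$$\log_q|\mathcal A|\le S(T+1)+2SQ+3c\le3Q^2.$$

**Lemma 4.** *There is a set $G$ with the following properties.*

* *(G1) If $\delta$ is a linear combination of at most $2c$ members of $\mathcal A$ and $\delta|_G=0$, then $\delta$ touches at most $w$ cells.*
* *(G2) The verdict in the experiment is positive with probability at least $0.6$.*

*Proof.* Put each cell into $G$ independently with probability $\gamma=1/(100Q)$. There are at most $(q|\mathcal A|)^{2c}\le \exp(8Q^4)$ combinations $\delta$. One that touches more than $w$ cells misses $G$ with probability at most $\exp(-Q^5/100)$. So (G1) fails with probability less than $0.01$.

Consider an honest run in which all queries are answered from $b[W]$. It is independent of $G$. With probability at least $2/3-2Q\gamma>0.64$, its verdict is positive and $G$ contains neither a cell of $W$ nor a point query.

On the event that $W$ has no cell in $G$, the triples $(G,W,b[W])$ and $(G,W,f^\circ)$ have the same distribution. So the same bound holds for an honest run on $f^\circ$. Such a run coincides with the experiment if it makes no point query in $G$. Averaging over $G$ proves the lemma. ∎

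We fix such a set $G$.

### 3.2 Cuts and the Potential

Layer $i$ joins positions $i-1$ and $i$. Cutting the layers in a set $D\subseteq[T]$ divides $\{0,\dots,T\}$ into intervals, the *pieces* of $D$. Let $K_D$ consist of $b$ and, for each piece $J$, the *unordered* multiset of restrictions $\{W^1_J,\dots,W^M_J\}$. We use two properties.

* Given $K_D$, the true path picks a uniform member of each multiset, independently for different pieces.
* If $D\subseteq D'$, then $K_D$ determines $K_{D'}$.

For any path $W'$, consider all runs of the prover on the input of $W'$, with point queries answered from $b[W']$, and with arbitrary challenges and arbitrary answers to linear queries. Let $\mathcal U(W')$ be the set of all subspaces of the spaces $V_c$ that arise. There are at most $q^{2c}$ runs, and each contributes at most $q^{c^2}$ subspaces. So $|\mathcal U(W')|\le N$. In the experiment, every subspace of every $V_j$ belongs to $\mathcal U(W)$.

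**Definition 5.** For $D\subseteq[T]$ and a space $U$ of functionals on fillings, put
$$p_D(U)=\Pr[U\in\mathcal U(W)\mid K_D],\qquad s_D(U)=\theta\dim U+\log_qp_D(U),$$
$$\psi_j(D)=\max_{U\subseteq V_j}s_D(U),\qquad\Psi(D)=\sum_{j=1}^c\mathbb E\,\psi_j(D).$$

A space has a high score $s_D$ if it is large and can be predicted from $K_D$. We have $\sum_Up_D(U)\le N$. The zero space has score $0$, so
$$0\le\psi_j(D)\le c\theta,\qquad 0\le\Psi(D)\le c^2\theta.$$
Moreover, a space $U$ that attains $\psi_j(D)$ satisfies
$$p_D(U)\ge q^{-c\theta}.\tag{2}$$

The next lemma says that no predictor based on $K_D$ does much better than $p_D$.

**Lemma 6.** *Let $p'(U)\ge0$ be determined by $K_D$ and $U$, with $\sum_Up'(U)\le N$. There is a random variable $Z\ge0$ with $\mathbb EZ\le\Delta$ such that $p'(U)\le q^Zp_D(U)$ for all $U\in\mathcal U(W)$.*

*Proof.* Let $Z=\log_q\big(1+\sum_{U\in\mathcal U(W)}p'(U)/p_D(U)\big)$. Given $K_D$, the sum has expectation at most $\sum_Up'(U)\le N$. By Jensen's inequality, $\mathbb EZ\le\log_q(1+N)\le\Delta$. ∎

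A set $R$ of layers *breaks* a piece $J$ if it contains a layer joining two positions of $J$. A good prediction relies on only a few true pieces. Breaking a small random fraction of the pieces therefore does little harm.

**Lemma 7.** *Let $D\subseteq[T]$. Let $R\subseteq[T]$ be random and independent of the experiment, and suppose it breaks each piece of $D$ with probability at most $2/L$. Then $\mathbb E_R\Psi(R)\ge\Psi(D)-3c\Delta$.*

*Proof.* A vector $a$ with one entry $a_J\in[M]$ per piece of $D$ defines a path $W^a$, which follows $W^{a_J}$ on $J$. Say that $a$ *supports* $U$ if $U\in\mathcal U(W^a)$. Then $p_D(U)$ is the fraction of vectors that support $U$.

Say that $a$ *survives* if $a_J\ne1$ for every broken piece $J$. Let $p''(U)$ be the fraction of vectors that support $U$ and survive.

First fix $R$. Let $p'(U)$ be the probability that $U\in\mathcal U(W')$, where $W'$ takes a random member of the multiset on each unbroken piece, and fresh uniform values on the broken pieces. Each unbroken piece lies inside a piece of $R$. So $K_R$ determines $p'$, and Lemma 6 applies to $p'$ and $R$.

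Condition on $b$, on $W$, and on the decoys restricted to the unbroken pieces. This fixes $p'$ and $\mathcal U(W)$, and $p'$ is positive on $\mathcal U(W)$. For a surviving $a$, the path $W^a$ is still uniform on the broken pieces. Hence $p''(U)$ has conditional expectation at most $p'(U)$, and
$$\mathbb E\sum_{U\in\mathcal U(W)}p''(U)/p'(U)\le N.$$
Apply Jensen's inequality as in Lemma 6 and combine the two bounds. We obtain $Z\ge0$ with $\mathbb EZ\le2\Delta$ and
$$p_R(U)\ge q^{-Z}p''(U)\qquad\text{for all }U\in\mathcal U(W).\tag{3}$$

Now fix the outcome of the experiment instead, and let $U$ attain $\psi_j(D)$. The fraction of vectors with at least $k$ entries equal to $1$ is at most $((T+1)/M)^k$. By (1) and (2), this is at most $p_D(U)/2$. So at least half of the vectors supporting $U$ have fewer than $k$ such entries.

Each of these vectors fails to survive with probability at most $2k/L$ over $R$. By Markov's inequality, at least half of them survive, except with probability $4k/L=1/(c\theta)$. If they do, then $p''(U)\ge p_D(U)/4$, and (3) gives
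$$\psi_j(R)\ge\psi_j(D)-2-Z.$$
In the exceptional case we still have $\psi_j(R)\ge\psi_j(D)-c\theta$. The expected loss is thus at most $2\Delta+3\le3\Delta$ for each $j$. ∎

### 3.3 Barriers

The following lemma is the source of the bound $2^{\sqrt{\log T}}$. A *block* is an interval of layers.

**Lemma 8.** *Let $m=\lceil4\log_2c\rceil$ and suppose $T\ge L^{m+1}$. There is a nonempty family of disjoint blocks of length $L$, with union $B$, such that every $D\subseteq[T]$ that intersects all the blocks satisfies*
$$\Psi(D)\le\Psi(B)+4c\Delta.$$

*Proof.* For a family $\mathcal B$ of disjoint blocks, let $\mathrm{up}(\mathcal B)$ be the maximum of $\Psi(D)$ over all $D$ that intersect every block. Let $\mathrm{low}(\mathcal B)=\Psi(\bigcup\mathcal B)$ and $\mathrm{gap}=\mathrm{up}-\mathrm{low}$. Start with a single block of length $L^{m+1}$. Its gap is at most $c^2\theta$.

Given $\mathcal B$, split each block into $L$ equal sub-blocks. Let $\mathcal B_{\rm all}$ consist of all sub-blocks. Let $\mathcal B_{\rm one}$ consist of one uniformly random sub-block of each block. By definition,
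$$\mathrm{low}(\mathcal B_{\rm all})=\mathrm{low}(\mathcal B),\qquad\mathrm{up}(\mathcal B_{\rm one})\le\mathrm{up}(\mathcal B).$$

Let $D$ attain $\mathrm{up}(\mathcal B_{\rm all})$. The layers inside a piece of $D$ form an interval that contains no whole sub-block, so they intersect at most two sub-blocks. Therefore $\bigcup\mathcal B_{\rm one}$ breaks each piece with probability at most $2/L$. Lemma 7 gives
$$\mathbb E\,\mathrm{low}(\mathcal B_{\rm one})\ge\mathrm{up}(\mathcal B_{\rm all})-3c\Delta.$$
Together, the three relations imply
$$\mathrm{gap}(\mathcal B_{\rm all})+\mathbb E\,\mathrm{gap}(\mathcal B_{\rm one})\le\mathrm{gap}(\mathcal B)+3c\Delta.$$

So either $\mathcal B_{\rm all}$ or some outcome of $\mathcal B_{\rm one}$ has gap at most $(\mathrm{gap}(\mathcal B)+3c\Delta)/2$. Continue with that family. After $m$ steps the blocks have length $L$, and the gap is at most $2^{-m}c^2\theta+3c\Delta\le4c\Delta$. ∎

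For $X\subseteq[T]$, define a table $h_X$ by writing all $M$ paths into $b$, but only in the layers outside $X$. If several paths write to the same cell, keep the least value in a fixed order. A layer $i$ is *inner* in $B$ if $i-1,i\in B$.

**Definition 9.** A *barrier* is a fixed set $B\subseteq[T]$ together with random sets $X\subseteq D\subseteq B$, independent of the experiment, such that:

* (B1) $X$ is nonempty, consists of inner layers of $B$, and contains each layer with probability at most $1/(L-1)$;
* (B2) every outcome of $D$ satisfies $\Psi(D)\le\Psi(B)+4c\Delta$;
* (B3) for every outcome of $(X,D)$, the table $h_X$ is determined by $K_D$.

**Lemma 10.** *A barrier exists for ITERATE if $T\ge L^{m+1}$, and for REFUTE if $T\ge L$.*

*Proof.* For ITERATE, take $B$ from Lemma 8. From each block choose a uniform layer other than the first, and let $X=D$ be the set of chosen layers. If $i\notin X$, then positions $i-1$ and $i$ lie in one piece. So $K_D$ determines the multiset of pairs $(W^a_{i-1},W^a_i)$ with $a\in[M]$, which gives (B3).

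For REFUTE, let $D=B=[T]$, and let $X$ contain one uniform layer from $\{2,\dots,T\}$. Only zeros are written, so the multisets of values at single positions suffice for (B3). ∎

## 4 A Cheating Prover

Fix a barrier, add $(X,D)$ to the experiment, and write $h=h_X$. We construct random tables $f^{(0)},\dots,f^{(c)}$ that all equal $h$ outside $G$. With high probability, the first gives a false statement and the last satisfies the final equations. Consecutive tables have almost the same distribution jointly with the transcript so far. This will let a prover hold one table fixed while the analysis moves through the sequence.

### 4.1 Pinned Equations

Call the cells $(i,W_{i-1})$ with $i\in X$ *faulty*. Outside $G$, write
$$h-b[W]=e+d,$$
where $e$ is supported on the faulty cells and $d$ on the remaining cells. Both are extended by zero to $G$. By the definition of $h$, the vector $d$ is supported on cells of decoys.

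Call $\lambda_j$ *new* if $\mu_j\notin V_{j-1}$. The restrictions of the new queries form a basis of $V_c$. Define a linear map $\mathrm{val}\colon V_c\to\mathbb F$ by
$$\mathrm{val}(\mu_j)=\mu_j(g^\circ)-\lambda_j(d)\qquad\text{for new }\lambda_j.$$
For a space $\Lambda$ of functionals on tables whose restrictions lie in $V_c$, put
$$A(\Lambda)=\{g:\ \lambda|_G(g)=\mathrm{val}(\lambda|_G)-\lambda(e)\text{ for all }\lambda\in\Lambda\}.$$
These fillings compensate for the decoys and the faults in the equations from $\Lambda$. By linear algebra,
$$A(\Lambda)\ne\emptyset\iff\delta(e)=0\text{ for every }\delta\in\Lambda\text{ with }\delta|_G=0.\tag{4}$$

The cheater imposes only the predictable equations. Let $U_j\subseteq V_j$ attain $\psi_j(B)$, with ties broken in a fixed order, and let $U_0=0$. Then $U_j$ is determined by $K_B$ and $V_j$. In particular, it depends neither on $X$ nor on the answer to $\lambda_j$.

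For each space $U$ that can occur, fix in advance a basis, and for each basis vector a member of $\mathcal A$ that restricts to it. Let $\Lambda(U)$ be the span of these members. Define
$$\Lambda_j=\Lambda(U_j),\qquad A_j=A(\Lambda_j),\qquad f^{(j)}=h\langle g_j\rangle\quad\text{with }g_j\text{ uniform in }A_j.$$
Restriction maps $\Lambda_j$ bijectively onto $U_j$, so $A_j$ is nonempty by (4). Finally, let $\Lambda_{c+1}$ be the span of the functionals in the final equations.

### 4.2 Further Equations Are Invisible

Every functional in $V_j\setminus U_j$ is very hard to predict. Imposing equations on such functionals therefore has almost no effect, however they are chosen.

**Lemma 11.** *Let $0\le j\le c$, and let $\xi$ be a prefix of $\tau_c$ of fixed length. Let $H\subseteq A_j$ be a nonempty affine space defined by equations with left sides in $V_j$. It may depend arbitrarily on the outcome of the experiment. If $g$ is uniform in $H$, then*
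$$(h\langle g\rangle,\xi)\approx(f^{(j)},\xi).$$

*Proof.* The case $j=0$ is trivial, so let $j\ge1$. Fix $(X,D)$. By (B3), it suffices to show $(K_D,\xi,g)\approx(K_D,\xi,g_j)$.

Since $K_D$ determines $K_B$, Lemma 6 applies with $p'=p_B$. It gives $s_D(U_i)\ge\psi_i(B)-Z$ for all $i$. By (B2),
$$\sum_{i=1}^c\mathbb E[\psi_i(D)-s_D(U_i)]\le\Psi(D)-\Psi(B)+c\Delta\le20c^3.$$
Each difference is nonnegative. So $\psi_j(D)-s_D(U_j)\le\theta/2$, except with probability $40/c^2$. By the definition of the score, this inequality implies
$$p_D(U_j+\mathbb F\mu)\le q^{-\theta/2}p_D(U_j)\qquad\text{for all }\mu\in V_j\setminus U_j.\tag{5}$$

Let $\sigma=(U_j,A_j,\xi)$, and let $P(\sigma)$ be the probability of its value given $K_D$. For each value of $U_j$ there are at most $q^{4c}$ values of $(A_j,\xi)$. Since $\sum_Up_D(U)\le N$, we have
$$P(\sigma)\ge q^{-\theta/4}p_D(U_j),\tag{6}$$
except with probability $Nq^{4c-\theta/4}$. Call an outcome *good* if (5) and (6) hold. An outcome is good with probability $1-O(1/c^2)$.

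Condition on $K_D$ and $\sigma$, which fixes $U=U_j$ and $A=A_j$. Take two independent outcomes under this conditioning, with spaces $(V_j,H)$ and $(V_j',H')$. Suppose the first is good, and let $\mu\in V_j\setminus U$. If $\mu\in V_j'$, then $U+\mathbb F\mu$ belongs to the set $\mathcal U(W)$ of the second outcome. Hence
$$\Pr[\mu\in V_j']\le\frac{p_D(U+\mathbb F\mu)}{P(\sigma)}\le q^{-\theta/4}.$$
A union bound over $\mu$ shows that $V_j\cap V_j'\ne U$ with probability at most $q^{c-\theta/4}$.

Let $\pi$ be the conditional probability of a good outcome. For $z\in A$, put
$$\omega(z)=\mathbb E\big[\mathbf 1_{\rm good}\,\mathbf 1_{z\in H}\,|A|/|H|\big].$$
This is the contribution of good outcomes to the density of $g$ relative to the uniform distribution on $A$. Its mean over $z\in A$ is $\pi$, and its second moment is
$$\mathbb E\left[\mathbf 1_{\text{both good}}\,\frac{|A|\,|H\cap H'|}{|H|\,|H'|}\right].$$
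If $V_j\cap V_j'=U$, the equations defining $H$ and $H'$ inside $A$ are independent, and the fraction equals $1$. In all cases it is at most $|A|/|H'|\le q^c$. So the second moment is at most $\pi^2+q^{2c-\theta/4}$.

By the Cauchy-Schwarz inequality, the conditional distribution of $g$ is within $(1-\pi)+q^{c-\theta/8}$ of uniform on $A$. Averaging over $K_D$ and $\sigma$ completes the proof. ∎

### 4.3 From One Round to the Next

We first show that the equations of consecutive rounds are compatible.

**Lemma 12.** *For $1\le j\le c+1$, the set $H_j:=A(\Lambda_{j-1}+\Lambda_j)$ is empty with probability $O(1/c^2)$.*

*Proof.* Let $Y$ be the set of cells touched by some $\delta\in\Lambda_{j-1}+\Lambda_j$ with $\delta|_G=0$. These $\delta$ form a space of dimension at most $2c$. Applying (G1) to a basis gives $|Y|\le2cw\le2Q^7$. By (4), $H_j$ is nonempty unless $Y$ contains a faulty cell.

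Condition on a value of $K_B$ without collisions. By (2), each $U_i$ has at most $Nq^{c\theta}$ possible values. The same bound holds for $\tau_c$, which determines $\Lambda_{c+1}$. So $Y$ has at most $(Nq^{c\theta})^2\le q^{3c\theta}$ possible values.

Fix one such value $Y'$. If $i$ is inner in $B$, then $\{i-1\}$ is a piece of $B$. So the events $(i,W_{i-1})\in Y'$ for inner $i$ are independent. Their probabilities sum to at most $|Y'|/M\le2/Q$. By (1), at least $k$ of them occur with probability at most $q^{-4c\theta}$.

Take a union bound over $Y'$ and add the probability of a collision. Except with probability $q^{-c\theta}+2/Q^3$, the set $Y$ contains the cell of the true path in fewer than $k$ inner layers. The set $X$ is independent of $(Y,W)$. By (B1), it contains one of these layers with probability at most $k/(L-1)=O(1/c^2)$. ∎

**Lemma 13.** *For $1\le j\le c$, we have $(f^{(j)},\tau_{j-1},r_j)\approx(f^{(j-1)},\tau_{j-1},r_j)$.*

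*Proof.* Put $\xi=(\tau_{j-1},r_j)$ and
$$\Lambda=\Lambda_{j-1}+\Lambda_j,\qquad\Lambda'=\{\lambda\in\Lambda:\lambda|_G\in V_{j-1}\}.$$
Then $\Lambda'$ contains $\Lambda_{j-1}$ and has codimension at most one in $\Lambda$. We change the set from which the filling is drawn in three steps:
$$A_j\ \longrightarrow\ H_j=A(\Lambda)\ \longrightarrow\ A(\Lambda')\ \longrightarrow\ A_{j-1}.$$
On the event that $H_j$ is empty, use $A_j$ as the second set and $A_{j-1}$ as the third. The first and last steps are then instances of Lemma 11, with indices $j$ and $j-1$. By Lemma 12, it remains to show that the middle step changes nothing when $H_j$ is nonempty.

Condition on $X$, $D$, $b$, all paths, $r_1,\dots,r_j$, and the answers to $\lambda_1,\dots,\lambda_{j-1}$. This fixes $h$, $\xi$, $d$, $e$, $\lambda_j$, $\Lambda$, $\Lambda'$ and the restriction of $\mathrm{val}$ to $V_{j-1}$. By (4), it also determines whether $H_j$ is empty. Suppose it is not. If $\Lambda'=\Lambda$, there is nothing to prove.

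Otherwise $\lambda_j$ is new. Under the conditioning, $g^\circ$ is uniform subject to the values of $\mu_1,\dots,\mu_{j-1}$, so $\mathrm{val}(\mu_j)$ is uniform. Take $\lambda\in\Lambda\setminus\Lambda'$. The set $H_j$ arises from $A(\Lambda')$ by adding the single equation
$$\lambda|_G(g)=\mathrm{val}(\lambda|_G)-\lambda(e).$$
Since $\lambda|_G\in V_j\setminus V_{j-1}$, the left side is nonconstant on $A(\Lambda')$ and the right side is uniform. Thus $H_j$ is a uniform choice among $q$ parallel hyperplanes that partition $A(\Lambda')$. A uniform point of $H_j$ is therefore a uniform point of $A(\Lambda')$. ∎

### 4.4 Main Theorem

**Theorem 1.** *There is a constant $T_0$ such that the following holds for every finite field $\mathbb F$ and all $S,T$ with $T_0\le T\le|\mathbb F|^{S/20}$. A linear protocol with an efficient prover has cost*

* *(a) at least $2^{\sqrt{\log_2T}/7}$ if it solves ITERATE;*
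* *(b) at least $T^{1/12}/2$ if it solves REFUTE.*

*Proof.* Let $c$ be the maximum of the cost and $c_0$. For large $T_0$ it suffices to prove the bounds for $c$, and we may assume $c\le T$. We show that the existence of a barrier contradicts soundness.

*The statement is false.* Draw the table and the explicit input as $(f^{(0)},\tau_0)$. The filling $g_0$ is uniform and independent of the experiment.

For ITERATE, condition on $X$, $D$, $K_D$, $g_0$ and $W_0$. This fixes the table, and hence the result of iterating it from $x=W_0$. Since $D$ is nonempty, positions $0$ and $T$ lie in different pieces. So $y=W_T$ is still a uniform choice among $M$ values, which are distinct unless there is a collision. The statement is true with probability at most $1/M+2/Q^3$.

For REFUTE, a layer in $X$ has uniform entries in $\Sigma^2$. It contains a zero with probability at most $1/|\Sigma|$. Otherwise its clause has no justification, and the statement is false.

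*The strategy.* The cheating prover knows the table $f$. In round $j$ it draws $m_j$ from the conditional distribution of $m_j$ in the experiment, given $f^{(j)}=f$ and the current $(\tau_{j-1},r_j)$. If this condition has probability zero, it sends $0$.

In the experiment, $r_j$ is independent of $f^{(j-1)}$ given $\tau_{j-1}$, and it has the distribution used by the verifier. By Lemma 13 and induction, the table and transcript after $j$ rounds of the attack are within distance $O(j/c^2)$ of $(f^{(j)},\tau_j)$. At the end they are within $O(1/c)$ of $(f^{(c)},\tau_c)$.

*The verifier accepts.* By Lemmas 11 and 12, at an additional error of $O(1/c^2)$ we may replace $f^{(c)}$ by $f=h\langle g\rangle$ with $g$ uniform in $H_{c+1}$. Consider a final equation. It reads $\lambda(f)=\lambda(f^\circ)$ for one of the prover's queries $\lambda\in\Lambda_{c+1}$.

Let $\mu=\lambda|_G$, and let $\lambda'$ be the combination of new queries with $\lambda'|_G=\mu$. Then $\mathrm{val}(\mu)=\mu(g^\circ)-\lambda'(d)$. Since $g\in A(\Lambda_{c+1})$,
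$$\lambda(f)-\lambda(f^\circ)=\mu(g)-\mu(g^\circ)+\lambda(e)+\lambda(d)=(\lambda-\lambda')(d).$$

The functional $\lambda-\lambda'$ lies in $\mathrm{span}(\lambda_1,\dots,\lambda_c)$ and vanishes on $G$. By (G1), all such functionals together touch at most $cw$ cells. These cells are independent of the decoys. So, except with probability $cwM/|\Sigma|\le Q^{-5}$, none of them belongs to a decoy, and then every final equation holds. By (G2), the attack succeeds with probability at least $0.6-O(1/c)$.

The statement is false with probability $1-O(1/c)$. For large $c_0$, some fixed false statement is therefore accepted with probability greater than $1/3$. This contradicts soundness, so no barrier exists.

*The bounds.* By Lemma 10, in case (a) we have $T<L^{m+1}$, and thus
$$\log_2T<(4\log_2c+2)(12\log_2c+10)\le49\log_2^2c.$$
In case (b) we have $T<L=640c^{12}\le(2c)^{12}$. ∎

## 5 Conclusion

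For linear protocols, the overhead $2^{\Theta(\sqrt{\log T})}$ of [8] is necessary. With space $n$ and time $n^{\omega(\log n)}\le T\le 2^{n/20}$, no such protocol has polynomial cost, even if its prover may evaluate the transition function $2^{n/20}$ times. For refutations with black-box premises the gap is larger: two provers achieve cost $\mathrm{poly}(S,\log T)$, while one prover needs $T^{\Omega(1)}$. So the second prover of [11] cannot be removed by a linear protocol that works for arbitrary premise checkers.

Two questions remain. The first is whether Theorem 1 extends to provers that make $\mathrm{poly}(T)$ linear queries free of charge, which is what a full algebrization barrier requires. The second is whether resolution refutations of explicit formulas have structure that a single prover can exploit.
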